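\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf #1)} {\it #2}\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent #1)\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Not all quantum codewords are paradoxical,\\
but those of pure and stabilizer codes are}\\[8mm]
{\bf Abstract}
\end{center}

\begin{quote}
DiVincenzo and Peres found contradictions of the
Greenberger-Horne-Zeilinger type for the logical basis states of small
quantum codes, and suggested that every quantum codeword gives one. We
prove this for all states of all pure codes and stabilizer codes that
correct one error, allowing generalized measurements at a single site. We
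disprove it for general codes, however large their distance. Both results
come from a necessary and sufficient condition for a state to give such a
contradiction with finitely many local measurements. For a pure state of
two parties, the condition is that the largest Schmidt amplitude be smaller
than the sum of the others.
\end{quote}

\bigskip

A quantum code hides information from observers who have access to only a
few of its $n$ sites. It is a subspace, of dimension at least two, whose
unit vectors we call codewords. It has distance at least $d$ if all the
codewords have the same reduced state on each set of $d-1$ sites, and it is
{\it pure\/} if these reduced states are maximally mixed. Distance three is
what is needed to correct an arbitrary error on one site. The smallest such
qubit code has five qubits~\cite{BDSW,LMPZ}. With the notation
$\sigma_{abcde}=\sigma_{1a}\sigma_{2b}\sigma_{3c}\sigma_{4d}\sigma_{5e}$,
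where $\sigma_u$ is the unit matrix, its codewords are the vectors fixed by
\begin{equation}
\sigma_{xzuzx},\qquad \sigma_{yxuxy},\qquad \sigma_{zyuyz},
\label{stab}
\end{equation}
and by their cyclic shifts. These fifteen operators and the identity form
the stabilizer group of the code.

DiVincenzo and Peres~\cite{DP} showed that the two logical basis states of
this code contradict local realism without inequalities, in the manner of
Greenberger, Horne, Zeilinger (GHZ) and Mermin~\cite{GHZ,Mermin}. They
suggested that the same is true of every codeword of every quantum code.
Such contradictions are now known for all connected graph states of three
or more qubits~\cite{SASA,GTHB}. The corresponding parity arguments have
been classified~\cite{ABCP}, and their strength has recently been
estimated~\cite{Zhao,Hart}. All this work rests on eigenvalue equations for
products of Pauli matrices. A superposition of logical states usually has
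fewer of these equations, and a nonadditive codeword may have none.

Makuta and Augusiak~\cite{MA} treated arbitrary states of genuinely
entangled qubit stabilizer subspaces. They proved that the fraction of the
runs that a local model can explain tends to zero as the number of settings
tends to infinity. Such a limit does not imply a contradiction in any
finite experiment: a Bell pair has the same property, yet no two-qubit
state gives a finite contradiction~\cite{BMT}. For two parties, Renner {\it
et al.}~\cite{Renner} related finite contradictions to measurements that
exclude conditional states. They obtained sufficient conditions on the
Schmidt coefficients, found states with no contradiction in each dimension,
and pointed out that it is open which states give one.

In this article we answer that question with a criterion valid for any
number of sites (R1 and R5 below). It will be shown that the suggestion of
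ref.~\cite{DP} holds for every codeword of a pure code or stabilizer code
of distance at least three (R2 and R3). It will also be shown that the
suggestion fails for some codes of arbitrarily large distance (R4).

We first fix the terms. Site $j$ has finite dimension $q_j\ge2$. A {\it
measurement\/} at a site is a finite family of positive operators with sum
1. Given a list of measurements for each site, an {\it assignment\/}
specifies one outcome of every listed measurement. It is {\it consistent\/}
with a state if, whichever measurement is chosen at each site, the assigned
outcomes have nonzero joint probability. A state is {\it paradoxical\/} if
there are finite lists with no consistent assignment. This is the standard
notion, also called strong nonlocality, all-versus-nothing nonlocality, or
pseudo-telepathy~\cite{AB,Liu}.

The five-qubit code already shows that Pauli measurements are not enough.
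Assign the value $+1$ to all fifteen one-qubit Pauli matrices. If one of
them is measured on each qubit, the probability of the assigned outcomes is
$2^{-5}\sum_{g\in G}\langle g\rangle$, where $G$ is the group generated by
the five measured matrices. Elements that do not commute with the
stabilizer group have mean zero. Those that act as scalars on the code form
a subgroup $G_0$, and they all have mean $+1$, because there is no minus
sign in (\ref{stab}). The others act as commuting Pauli matrices of one
logical qubit, so that they fill at most one coset of $G_0$. The sum is
therefore $|G_0|$ or $|G_0|(1\pm\langle\Lambda\rangle)$, where $\Lambda$ is
a logical Pauli matrix. Thus, apart from the six logical Pauli eigenstates,
no codeword gives a paradox with Pauli measurements. (The Mermin-type
inequality proposed for this code in ref.~\cite{SS} counts $\sigma_{xyzyx}$
as a stabilizer, but that operator has opposite signs on the two logical
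basis states.)

Nevertheless, there is a single paradox that serves for all the states of
this code, pure or mixed. Let the four observables on each qubit be
$\sigma_x$, $\sigma_z$, and $(\sigma_x\pm\sigma_z)/\sqrt2$, and suppose
that they have consistent values $v=\pm1$. Define
\begin{equation}
X_j=v(\sigma_{jx})\,\sigma_{jx},\qquad
Z_j=v(\sigma_{jz})\,\sigma_{jz},\qquad
D_j=(X_j-Z_j)/\sqrt2 .
\end{equation}
Up to a sign, $D_j$ is one of the listed observables, and so it has a value
$v(D_j)$. Consistency with the stabilizers $\sigma_{zxxzu}$ and
$\sigma_{xzuzx}$ gives, for any codeword,
\begin{equation}
Z_1X_2X_3Z_4\ket\psi=X_1Z_2Z_4X_5\ket\psi=\ket\psi .
\end{equation}
Let $\ket\phi$ be the projection of $\ket\psi$ on the assigned outcomes
$X_3=Z_4=X_5=1$. As in ref.~\cite{MA}, this leaves a Bell pair:
$Z_1\ket\phi=X_2\ket\phi$ and $X_1\ket\phi=Z_2\ket\phi$. Subtracting, we
get $D_1\ket\phi=-D_2\ket\phi$. Consistency then requires $v(D_1)=-v(D_2)$,
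and by cyclic symmetry
\begin{equation}
v(D_j)\,v(D_{j+1})=-1\qquad (j \bmod 5).
\end{equation}
Multiplying these five equations gives $+1=-1$.

We now turn to arbitrary states. At a site of dimension $q$, call an
ordered basis $T_1,\ldots,T_{q^2-1}$ of the traceless Hermitian matrices a
{\it frame\/}. For $u\ne0$, the numbers $\bra uT_b\ket u$ are not all zero,
because $\proj u$ is not a multiple of 1. We say that the frame {\it
selects\/} $u$ if the first nonzero one is positive.

\result{R1}{A state $\rho$ is not paradoxical if and only if there is a
frame at each site such that
$\bra{u_1\cdots u_n}\rho\ket{u_1\cdots u_n}>0$ whenever all the $u_j$ are
selected.}

Suppose that such frames exist. Split the operators of any measurement into
terms $\proj u$. These terms add up to 1, so that their sequences
$(\bra uT_b\ket u)_b$ add up to zero. The sequences therefore cannot all
have a negative first nonzero entry, and some $u$ is selected. Assign an
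outcome that contains a selected term. This assignment is consistent. For
qubits, this half of the proof is the hemisphere argument of
refs.~\cite{BMT,ABCSKM}.

The converse takes two steps, which will be used again.

\step{a} For any family of measurements, finite or not, the assignments
form a product of finite sets, which is compact. Each consistency condition
is closed, and involves only $n$ measurements. Hence, if every finite
subfamily has a consistent assignment, so does the whole family. Call a
vector {\it assigned\/} if a positive multiple of its projector is the
assigned outcome of some measurement at its site. By consistency, every
product of assigned vectors has nonzero probability.

\step{b} Suppose that the family contains, at some site, all measurements
with at most $q^2$ outcomes of rank one. Then there is a frame at that site
whose selected vectors are all assigned. To see this, let $K$ be the convex
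hull of the matrices $\proj u-1/q$, where $u$ runs over the unit vectors
that are {\it not\/} assigned. If $K$ contained 0, Carath\'eodory's theorem
would give at most $q^2$ such vectors with $\sum_a q\,p_a\proj{u_a}=1$ and
$p_a>0$. This would be a measurement with no assigned outcome. Thus
$0\notin K$, and there is a traceless $T_1\neq0$ with $\tr(T_1M)\le0$ for
all $M\in K$. Repeat the separation for $K\cap T_1^\perp$, inside the
hyperplane $T_1^\perp$, to get $T_2$, and so on, choosing arbitrarily when
the set is empty. (This iterated separation is classical~\cite{Hammer}.)
For an unassigned $u$, the first nonzero $\bra uT_b\ket u$ is then
negative, as required.

\medskip
If $\rho$ is not paradoxical, we apply a) to all measurements of rank one,
and b) at each site. This completes the proof of R1.

For a pure state of qubits, the criterion concerns the zeros of
\begin{equation}
f_\psi(z_1,\ldots,z_n)=\sum_{x\in\{0,1\}^n}
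\langle x|\psi\rangle\,z_1^{x_1}\cdots z_n^{x_n},
\end{equation}
which is the overlap of $\ket\psi$ with the product of the vectors
$\ket0+\bar z_j\ket1$. In a suitable basis, $T_1$ is a positive multiple of
$\sigma_z$. The selected rays then include those with $|z|<1$, and are
among those with $|z|\le1$. A state that is not paradoxical therefore has,
in some local bases, no zero in the open unit polydisc. This is the
Lee-Yang property~\cite{LY}, whose role in Hamiltonian complexity was
studied in ref.~\cite{WBGL}. Conversely, a state with no zero in the closed
unit polydisc is not paradoxical.

Since codes are defined by their reduced states, we need conditions
expressed in terms of these.

\result{R2}{A pure state $\ket\psi$ is paradoxical in each of the following
cases.\\[1mm]
{\rm(i)} The eigenvalues $\lambda_0\ge\lambda_1\ge\cdots$ of the reduced
state of some site $j$ satisfy
$\sqrt{\lambda_0}<\sum_{a\ge1}\sqrt{\lambda_a}$.\\[1mm]
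{\rm(ii)} All the sites are qubits, two of them have the reduced state
$\rho_{jk}=\frac12\sigma_u\otimes\rho_k$, and $\ket\psi$ does not factorize
across any cut that separates $j$ from $k$.\\[1mm]
In both cases, projective measurements suffice at all sites other than $j$,
and measurements with at most $q_j^2$ outcomes suffice at $j$.}

Suppose that there is no paradox of this form, and write $q=q_j$. By a),
there is a consistent assignment for all orthonormal bases at the sites
$l\ne j$, together with all measurements at $j$ having at most $q^2$
outcomes of rank one. Let $T$ be the first matrix of the frame that b)
gives at site $j$. Contract $\ket\psi$ with any assigned unit vectors $u_l$
at the other sites, and call $\phi$ the resulting vector at $j$. Then
\begin{equation}
\bra eT\ket e>0\quad\Longrightarrow\quad\langle e|\phi\rangle\ne0 .
\label{avoid}
\end{equation}
The matrix $T$ has a positive eigenvalue, since it is traceless and
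nonzero. It cannot have two, counted with multiplicity, because the plane
of their eigenvectors would contain a nonzero vector orthogonal to $\phi$.
After rescaling, we thus have
\begin{equation}
T=\diag(1,-h_1,\ldots,-h_{q-1}),\qquad h_a\ge0,\qquad\sum_ah_a=1 .
\label{T}
\end{equation}
Take $\epsilon>0$ and put $R=\sum_{a\ge1}|\phi_a|^2/(h_a+\epsilon)$. If
$R>|\phi_0|^2$, the vector with components $e_0=1$ and
$e_a=-\bar\phi_0\phi_a/[R(h_a+\epsilon)]$ is orthogonal to $\phi$, while
$\bra eT\ket e\ge1-|\phi_0|^2/R>0$. This violates (\ref{avoid}). Hence
$R\le|\phi_0|^2$, that is,
\begin{equation}
\bra\psi\,W\otimes\bigotimes_{l\ne j}\proj{u_l}\,\ket\psi\ge0,\qquad
W=\diag\Bigl(1,\frac{-1}{h_1+\epsilon},\ldots,
\frac{-1}{h_{q-1}+\epsilon}\Bigr),
\label{W}
\end{equation}
for all assigned $u_l$.

Consider case (i). Inequality (\ref{W}) remains true if each projector is
replaced by any element of the closed convex cone generated by the assigned
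projectors of its site. That cone contains the unit matrix. Otherwise,
there would be a Hermitian $H$ with $\tr H<0$ and $\bra uH\ket u\ge0$ for
all assigned $u$. But every vector in the Fourier transform of an
eigenbasis of $H$ has $\bra uH\ket u=\tr H/q_l<0$, and one of these vectors
is assigned. We may therefore replace all the projectors by 1, and obtain
$\tr(W\rho)\ge0$ for the reduced state $\rho$ of site $j$. By the
Cauchy-Schwarz inequality,
\begin{equation}
\rho_{00}\ge\sum_{a\ge1}\frac{\rho_{aa}}{h_a+\epsilon}
\ge\frac{\bigl(\sum_{a\ge1}\sqrt{\rho_{aa}}\,\bigr)^2}{1+(q-1)\epsilon}.
\end{equation}
Let $\epsilon\to0$. Since $(\sqrt\rho\,)_{aa}\le\sqrt{\rho_{aa}}$, we get
\begin{equation}
\sum_{a\ge0}\sqrt{\lambda_a}=\tr\sqrt\rho
\le\sum_{a\ge0}\sqrt{\rho_{aa}}\le2\sqrt{\rho_{00}}\le2\sqrt{\lambda_0},
\end{equation}
which contradicts (i).

In case (ii) we have $h_1=1$, and (\ref{W}) holds in the limit with
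$W=\sigma_z$. Call its left hand side $F$. Let $A_l$ be the closure, on the
Bloch sphere, of the set of assigned vectors of qubit $l$. By continuity,
$F\ge0$ on the product of the $A_l$. Each basis has an assigned vector, so
that $A_l$ and its antipodal image $-A_l$ cover the sphere. A great circle
is connected and meets both of these closed sets; therefore it meets
$E_l=A_l\cap(-A_l)$. Since no finite set meets every great circle, $E_l$ is
infinite.

Now take $u_k\in A_k$, and $u_l\in E_l$ for all $l\ne j,k$. Any of these
$u_l$ may be replaced by the orthogonal vector without leaving $E_l$. The
$2^{n-2}$ resulting values of $F$ are nonnegative, and their sum is
\begin{equation}
\tr\bigl[\rho_{jk}\,(\sigma_z\otimes\proj{u_k})\bigr]=0 .
\end{equation}
They must all vanish. Moreover, $F$ is an affine function of the Bloch
vector of $u_k$, and $A_k$ does not lie in a plane, because two circles
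cannot cover the sphere. Thus $F=0$ for {\it every\/} $u_k$. If
$\ket0\ket\alpha+\ket1\ket\beta$ is the vector left on $j$ and $k$ by
contraction with the $u_l$, this says that
$|\langle u|\alpha\rangle|=|\langle u|\beta\rangle|$ for all $u$. Hence
$\alpha$ and $\beta$ are linearly dependent.

Write $f_\psi=f_{00}+f_{10}z_j+f_{01}z_k+f_{11}z_jz_k$, where the
coefficients are polynomials in the other variables. We have shown that
$f_{00}f_{11}-f_{01}f_{10}$ vanishes on a product of infinite sets, and
therefore identically. This is a known test for factorization~\cite{SV}. A
singular $2\times2$ matrix over a ring with unique factorization is a
column times a row, so that
\begin{equation}
f_\psi=(g_0+g_1z_j)\,(g_0'+g_1'z_k).
\end{equation}
No variable can occur in both factors, because $f_\psi$ has degree at most
one in each. Thus $\ket\psi$ factorizes across a cut that separates $j$
from $k$. This contradicts (ii), and R2 is proved.

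\result{R3}{Let a code have distance at least three. Suppose that it is
pure, or that its sites have the same prime dimension and it contains at
least one stabilizer state. Then every codeword is paradoxical, with
projective measurements at all sites but at most one.}

The first alternative covers nonadditive pure codes in any local
dimensions. The second covers stabilizer codes and codeword stabilized
codes~\cite{CSSZ}, including the degenerate ones.

To prove R3, write a codeword $\ket\psi$ as a tensor product with as many
factors as possible, and call the sites of each factor a block. No cut
across which $\ket\psi$ factorizes can split a block. Some block $B$ has at
least three sites. Otherwise, the reduced states on pairs of sites would
determine $\ket\psi$, whereas they are the same for all the codewords.

Each site of $B$ is maximally mixed. For a pure code this is the
definition. In the second alternative, the site has the same reduced state
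as in a stabilizer state. That state is either pure or maximally mixed, and
a pure site would be a block by itself. If any site is maximally mixed and
has dimension $q\ge3$, then R2(i) applies, because $1<q-1$. We are left
with codes made of qubits. If two qubits of $B$ are jointly maximally
mixed, R2(ii) applies. This settles the pure codes.

In the remaining case, no pair in $B$ is maximally mixed, and every product
of two Pauli matrices has mean $0$ or $\pm1$, as in a stabilizer state. Fix
$j\in B$. For each other $k\in B$ there are then Pauli matrices $P^{(k)}$
on qubit $j$ and $Q^{(k)}$ on qubit $k$ with
$P^{(k)}Q^{(k)}\ket\psi=\pm\ket\psi$. These products have a common
eigenvector, so that they commute, and $P^{(k)}$ cannot depend on $k$. In
suitable local bases, the state of $B$ is therefore
$(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$. Mermin's four
operators~\cite{Mermin} on three of its qubits, each multiplied by
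$\sigma_x$ on the rest of $B$, give a paradox. This proves R3.

For qubits, distance three cannot be lowered to two. The pure four-qubit
code with stabilizers $\sigma_{xxxx}$ and $\sigma_{zzzz}$ contains a
product of two Bell pairs. Each pair always has a consistent
assignment~\cite{BMT}, and hence so does their product.

One might expect that a large enough distance would make the other
hypotheses of R3 unnecessary. This is not so.

\result{R4}{For every $d\ge2$ there is a qubit code of distance at least
$d$ with a codeword $\ket{0_L}$ that is not paradoxical. Moreover, there is
an $\eta>0$ such that the statistics of all local measurements on
$\ket{0_L}$ have a local component of weight at least $\eta$.}

Bravyi, Lee, Li, and Yoshida~\cite{BLLY} found codes of any distance with a
codeword close to a product state. Closeness in norm is not enough here,
because a small vector can contribute a large term to $f_\psi$. We need a
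bound on the whole polydisc. We follow Movassagh and Ouyang~\cite{MO} in
building two codewords from the positive and negative parts of a signed
distribution. The phases are chosen by the unitarity argument that
underlies the Golay-Rudin-Shapiro polynomials~\cite{Rudin}. The
construction is as follows:

\step{a} Sort the $d\times d$ arrays of bits into $2^d$ classes, according
to the parities of their rows. In a uniformly random member of any class,
any $d-1$ bits are independent and unbiased. Discard the class of the zero
array. Since $d(d+1)/2\le2^d-1$, we can choose disjoint sets
$B_1,\ldots,B_d$, where $B_r$ is a union of $r$ of the remaining classes.
Put $N_r=|B_r|+1$, and $t_r=1-1/N_r$ for $r\ge2$. Let $t_1$ be a small
number, to be fixed below, with $0<t_1<t_2<\cdots<t_d$.

Let $\nu_r$ be the distribution that gives the zero array with probability
$1-t_r$, and a uniformly random element of $B_r$ otherwise. For $r\ge2$ it
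is uniform on $N_r$ arrays. Let $\mu_r$ be the distribution of a string $x$
of $\ell$ independent arrays drawn from $\nu_r$. The supports of two
different $\mu_r$ have only the zero string in common.

\step{b} Let $g(x)$ depend on at most $d-1$ bits. These lie in at most
$d-1$ arrays. In each array, independently, they are all set to zero with
probability $1-t_r$, and are uniformly random otherwise. The mean of $g$
under $\mu_r$ is therefore $P(t_r)$, where $P$ is a polynomial of degree at
most $d-1$ that does not depend on $r$, and $P(0)=g(0)$. Lagrange
interpolation gives
\begin{equation}
P(0)+\sum_{r=1}^d(-1)^rc_r\,P(t_r)=0,\qquad
c_r=\prod_{s\ne r}\frac{t_s}{|t_s-t_r|}.
\end{equation}
Thus the function $m(x)=\delta_{x,0}+\sum_r(-1)^rc_r\,\mu_r(x)$ satisfies
\begin{equation}
\sum_xm(x)\,g(x)=0
\label{moments}
\end{equation}
for all such $g$. When $t_1\to0$, each $c_r$ with $r\ge2$ tends to zero,
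while the $N_r$ stay fixed. We choose first $t_1$ small, and then $\ell$
large, so that
\begin{equation}
\sum_{r\ \rm even}\sqrt{c_r}\,\bigl(\sqrt{N_r}+1\bigr)<\tfrac12,\qquad
m(0)=1+\sum_r(-1)^rc_r(1-t_r)^\ell>\tfrac14 .
\label{choice}
\end{equation}
The strings with $m(x)>0$ are then those in the supports of the $\mu_r$
with even $r$.

\step{c} On $n=\ell d^3$ qubits, and with any phases $\theta(x)$, define
\begin{equation}
\ket{0_L}=C\!\sum_{m(x)>0}\!e^{i\theta(x)}\sqrt{m(x)}\;\ket x^{\otimes d},
\qquad
\ket{1_L}=C\!\sum_{m(x)<0}\!\sqrt{-m(x)}\;\ket x^{\otimes d}.
\end{equation}
The same constant $C>0$ normalizes both vectors, by (\ref{moments}) with
$g=1$. An operator $O$ on $d-1$ qubits leaves one of the $d$ copies of $x$
untouched, and so it has no matrix element between different strings. Its
diagonal elements depend on at most $d-1$ bits of $x$. Hence
$\bra{0_L}O\ket{1_L}=0$, and (\ref{moments}) gives
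$\bra{0_L}O\ket{0_L}=\bra{1_L}O\ket{1_L}$. The two vectors span a code of
distance at least $d$.

\step{d} For each even $r$, label the $N=N_r$ arrays in the support of
$\nu_r$ by $y=0,\ldots,N-1$, with label 0 for the zero array. To the string
$x=(y_1,\ldots,y_\ell)$ give the phase
\begin{equation}
\theta(x)=2\pi\,(y_1y_2+y_2y_3+\cdots+y_{\ell-1}y_\ell)/N .
\end{equation}
These definitions agree on the zero string. Let $M_p(y)$ be the product of
the variables $z$ of those qubits that are set to 1, in all $d$ copies, by
the array $y$ in position $p$. Let $M_p$ be the diagonal matrix with these
entries, $U$ the unitary Fourier matrix of order $N$, and $\mathbf 1$ the
column of $N$ ones. Then
\begin{equation}
G_r(z)\equiv N^{-\ell/2}\sum_{y_1,\ldots,y_\ell}e^{i\theta(x)}
\prod_pM_p(y_p)
=N^{-1/2}\;\mathbf 1^{\mathsf T}M_1UM_2\cdots UM_\ell\,\mathbf 1 .
\end{equation}
On the closed unit polydisc each $M_p$ has norm at most one. Therefore
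$|G_r|\le\sqrt{N_r}$, {\it whatever the value of\/} $\ell$. The polynomial
of $\ket{0_L}$ is
\begin{equation}
f_{0_L}(z)=C\Bigl[\sqrt{m(0)}+\sum_{r\ \rm even}\sqrt{c_r}\,
\bigl(G_r(z)-N_r^{-\ell/2}\bigr)\Bigr].
\end{equation}
By (\ref{choice}), the first term in the bracket exceeds $\frac12$, and the
sum has modulus less than $\frac12$. There is no zero in the closed
polydisc, and by R1 the codeword is not paradoxical.

\step{e} By compactness, there are $\kappa>0$ and $0<\gamma<1$ such that
$|\langle u_1\cdots u_n|0_L\rangle|^2\ge\kappa$ whenever all the unit
vectors $u_j$ lie in the cap $\bra u\sigma_z\ket u\ge-\gamma$. Any
measurement on a qubit can be refined into terms $\omega_a\proj{u_a}$, with
unit vectors $u_a$, where $\sum\omega_a=2$ and
$\sum\omega_a\bra{u_a}\sigma_z\ket{u_a}=0$. The total weight $\Omega$ of
the terms in the cap thus obeys $0\le\Omega-\gamma(2-\Omega)$, whence
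$\Omega\ge\gamma$. Let each observer independently output a term in the
cap, with probability $\omega_a/\Omega$. Every quantum probability is at
least $\eta=\kappa\gamma^n$ times the corresponding probability in this
local model. This proves R4.

\medskip
The last step bounds the local content, in the sense of ref.~\cite{EPR2},
away from zero. For these codewords, even the limit of infinitely many
settings used in ref.~\cite{MA} cannot remove the local component.

Finally, for pure states of two parties the criterion can be evaluated
completely, which answers the question of ref.~\cite{Renner} for finitely
many settings.

\result{R5}{The state $\sum_as_a\ket a\ket a$, with
$s_0\ge s_1\ge\cdots\ge0$, is paradoxical if and only if
$s_0<s_1+s_2+\cdots$.}

Sufficiency is R2(i). For the converse, let $s_0\ge S=\sum_{a\ge1}s_a$.
Product states are not paradoxical, and measurements can be compressed to
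the supports of the reduced states. We may thus assume that both sites have
dimension $q\ge2$, and that all $s_a>0$. At the first site, take a frame
whose first matrix $T_1$ is (\ref{T}), with $h_a=s_a/S$. At the second
site, take
\begin{equation}
T_1'=T_1,\qquad T_b'=-J\,\overline{T_b}\,J\quad(b\ge2),\qquad
J=\diag(1,-1,\ldots,-1),
\end{equation}
where the bar denotes complex conjugation. Selected vectors $u$ and $w$ at
the two sites can be scaled so that $u_0=w_0=1$, and then
$\sum h_a|u_a|^2\le1$ and $\sum h_a|w_a|^2\le1$. Their overlap with the
state is $s_0+S\sum h_au_aw_a$. By the Cauchy-Schwarz inequality, it can
vanish only if both of these bounds are equalities and $w=J\bar u$. In that
case
\begin{equation}
\bra uT_1\ket u=\bra wT_1'\ket w=0,\qquad
\bra wT_b'\ket w=-\bra uT_b\ket u\quad(b\ge2),
\end{equation}
so that $u$ and $w$ cannot both be selected. By R1, the state is not
paradoxical.

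The paradoxes in R2 and R3, unlike the explicit one for five qubits, come
from a compactness argument. Their measurements may depend on the codeword,
and we have given no bound on how many are needed. We do not know whether
the generalized measurements at the one exceptional site can always be
replaced by projective ones, or whether every code of distance three has at
least one paradoxical codeword.

\begin{thebibliography}{99}

\bibitem{BDSW} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K.
Wootters, Phys. Rev. A {\bf 54}, 3824 (1996).
\bibitem{LMPZ} R. Laflamme, C. Miquel, J. P. Paz, and W. H. Zurek, Phys.
Rev. Lett. {\bf 77}, 198 (1996).
\bibitem{DP} D. P. DiVincenzo and A. Peres, Phys. Rev. A {\bf 55}, 4089
(1997).
\bibitem{GHZ} D. M. Greenberger, M. A. Horne, and A. Zeilinger, in {\it
Bell's Theorem, Quantum Theory, and Conceptions of the Universe\/}, ed. by
M. Kafatos (Kluwer, Dordrecht, 1989) p.~69.
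\bibitem{Mermin} N. D. Mermin, Am. J. Phys. {\bf 58}, 731 (1990).
\bibitem{SASA} V. Scarani, A. Ac\'{\i}n, E. Schenck, and M. Aspelmeyer,
Phys. Rev. A {\bf 71}, 042325 (2005).
\bibitem{GTHB} O. G\"uhne, G. T\'oth, P. Hyllus, and H. J. Briegel, Phys.
Rev. Lett. {\bf 95}, 120405 (2005).
\bibitem{ABCP} S. Abramsky, R. S. Barbosa, G. Car\`u, and S. Perdrix, Phil.
Trans. R. Soc. A {\bf 375}, 20160385 (2017).
\bibitem{Zhao} W. Zhao, H. W. S. Liew, W. W. Ho, C. Liu, and V. B.
Bulchandani, ``Scalable tests of quantum contextuality from
stabilizer-testing nonlocal games,'' arXiv:2512.16654.
\bibitem{Hart} O. Hart, D. T. Stephen, E. Wickenden, and R. Nandkishore,
``Many-body contextuality and self-testing quantum matter via nonlocal
games,'' arXiv:2512.16886.
\bibitem{MA} O. Makuta and R. Augusiak, ``All genuinely entangled
stabilizer subspaces are multipartite fully nonlocal,'' arXiv:2312.08757.
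\bibitem{BMT} G. Brassard, A. A. M\'ethot, and A. Tapp, Quantum Inf.
Comput. {\bf 5}, 275 (2005).
\bibitem{Renner} M. J. Renner, E. P. Lobo, A. Konderak, R. Augusiak, and A.
Ac\'{\i}n, ``All pure entangled states can lead to fully nonlocal
correlations,'' arXiv:2604.26605.
\bibitem{AB} S. Abramsky and A. Brandenburger, New J. Phys. {\bf 13},
113036 (2011).
\bibitem{Liu} Y. Liu {\it et al.}, Phys. Rev. Research {\bf 6}, L042035
(2024).
\bibitem{SS} A. Shenoy H. and R. Srikanth, ``Maximally nonlocal
subspaces,'' arXiv:1802.05585.
\bibitem{ABCSKM} S. Abramsky, R. S. Barbosa, G. Car\`u, N. de Silva, K.
Kishida, and S. Mansfield, ``Minimum quantum resources for strong
non-locality,'' arXiv:1705.09312.
\bibitem{Hammer} P. C. Hammer, Duke Math. J. {\bf 22}, 103 (1955).
\bibitem{LY} T. D. Lee and C. N. Yang, Phys. Rev. {\bf 87}, 410 (1952).
\bibitem{WBGL} B. Wong, S. Bravyi, D. Gosset, and Y. Liu, ``Lee-Yang
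tensors and Hamiltonian complexity,'' arXiv:2602.03605.
\bibitem{SV} A. Shpilka and I. Volkovich, ``On the relation between
polynomial identity testing and finding variable disjoint factors,'' in
{\it Proceedings of ICALP 2010\/}.
\bibitem{CSSZ} A. Cross, G. Smith, J. A. Smolin, and B. Zeng, IEEE Trans.
Inf. Theory {\bf 55}, 433 (2009).
\bibitem{BLLY} S. Bravyi, D. Lee, Z. Li, and B. Yoshida, ``How much
entanglement is needed for quantum error correction?'' arXiv:2405.01332.
\bibitem{MO} R. Movassagh and Y. Ouyang, Quantum {\bf 8}, 1541 (2024).
\bibitem{Rudin} W. Rudin, Proc. Amer. Math. Soc. {\bf 10}, 855 (1959).
\bibitem{EPR2} A. C. Elitzur, S. Popescu, and D. Rohrlich, Phys. Lett. A
{\bf 162}, 25 (1992).

\end{thebibliography}
\end{document}
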